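\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pwo}{PW_{[0,\Omega]}(A_p)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Density Conditions for Variable Bandwidth]{Necessary and Sufficient Density Conditions for Variable Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

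\begin{abstract}
We study sampling and interpolation in the spectral subspace of $f\mapsto-(pf')'$ on $\bR$ for the interval $[0,\Omega]$, where $p$ is any measurable function bounded above and away from zero. The critical density is that of the zeros of a solution of $-(pu')'=\Omega u$. We prove the necessary density conditions and also their converses: every separated set above the critical density is a set of stable sampling, and every separated set below it is a set of interpolation. At the critical density, a Riesz basis of reproducing kernels exists for every step function with finitely many jumps, but there are two-valued step functions for which no such basis exists for any $\Omega$.
\end{abstract}

\maketitle

\section{Introduction}

Gr\"ochenig and Klotz \cite{GK17} proposed to model functions of variable bandwidth by the spectral subspaces
\[
\pwo=\chi_{[0,\Omega]}(A_p)L^2(\bR),\qquad \Omega>0,
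\]
of the Sturm-Liouville operator $A_pf=-(pf')'$. For $p\equiv1$ one obtains the functions with Fourier transform supported in $[-\sqrt\Omega,\sqrt\Omega]$. In general, $(\Omega/p(x))^{1/2}$ is interpreted as the bandwidth near $x$.

A set $X\subset\bR$ is a \emph{set of stable sampling} if there are $C_1,C_2>0$ with
\begin{equation}\label{samp}
C_1\|f\|_2^2\le\sum_{x\in X}|f(x)|^2\le C_2\|f\|_2^2\qquad\text{for all }f\in\pwo .
\end{equation}
It is a \emph{set of interpolation} if every $c\in\ell^2(X)$ is the restriction of some $f\in\pwo$, and it is \emph{separated} if the distances between its points have a positive lower bound. For $p\equiv1$, the theorems of Beurling, Kahane and Landau \cite{Beu,Kah,Lan} decide whether a separated set is sampling or interpolating by its density alone, except at the critical value $\sqrt\Omega/\pi$.

For variable bandwidth, the necessary half of this theory has been established for three classes of functions $p$: eventually constant $C^2$-functions \cite{GK17}, smooth slowly oscillating functions \cite{GK24}, and step functions with finitely many jumps, which were treated by Celiz, Gr\"ochenig and Klotz \cite[Thm.~1.2]{CGK}. In each case a set of stable sampling has lower density at least $\sqrt\Omega/\pi$, and a set of interpolation has upper density at most $\sqrt\Omega/\pi$, with respect to the measure
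\[
d\mu_p(x)=p(x)^{-1/2}\,dx .
\]
The proofs rest on localization properties of the reproducing kernel, as axiomatized in \cite{FGHKR}. Less is known about sufficiency. There is a sampling theorem under a maximal gap condition \cite{GK17}. Moreover, for localized kernels Bownik and van Velthoven \cite{BV1,BV2} recently showed that there \emph{exist} sets of sampling and of interpolation with density arbitrarily close to the critical one. We know of no result for nonconstant $p$ in which the density alone implies sampling or interpolation.

In this paper we prove both halves under the sole assumption that
\begin{equation}\label{ell}
p\text{ is measurable and }0<m\le p\le M<\infty .
\end{equation}
In this generality $\mu_p$ does not give the critical density, and we count zeros instead. Fix a real solution $u\not\equiv0$ of $-(pu')'=\Omega u$, and let $N(I)$ be the number of its zeros in the interval $I$. By Sturm's separation theorem, another choice of $u$ changes $N(I)$ by at most one. With $B_r(x)=[x-r,x+r]$ we set
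\[
D_N^-(X)=\liminf_{r\to\infty}\inf_{x\in\bR}\frac{\#(X\cap B_r(x))}{N(B_r(x))},\qquad
D_N^+(X)=\limsup_{r\to\infty}\sup_{x\in\bR}\frac{\#(X\cap B_r(x))}{N(B_r(x))}.
\]

\begin{thm}[Density theorem]\label{main}
Assume \eqref{ell} and let $\Omega>0$.
\begin{enumerate}
\item If $X$ is a set of stable sampling for $\pwo$, then $D_N^-(X)\ge1$. Conversely, if $X$ is separated and $D_N^-(X)>1$, then $X$ is a set of stable sampling.
\item If $X$ is a set of interpolation for $\pwo$, then $X$ is separated and $D_N^+(X)\le1$. Conversely, if $X$ is separated and $D_N^+(X)<1$, then $X$ is a set of interpolation.
\end{enumerate}
\end{thm}

No assumption is made on the spectral type of $A_p$, and $\Omega$ may be an eigenvalue or lie in a spectral gap. If $p$ varies slowly on average, we recover the densities $D_p^\pm$ of the earlier papers, which are defined as above with $\mu_p$ in place of $N$.

\begin{cor}\label{slow}
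Assume in addition that the total variation of $\log p$ on $B_r(x)$ is $o(r)$ as $r\to\infty$, uniformly in $x$. Then $D_p^\pm(X)=\frac{\sqrt\Omega}{\pi}D_N^\pm(X)$. In particular, a separated set $X$ is a set of stable sampling if $D_p^-(X)>\sqrt\Omega/\pi$, and a set of interpolation if $D_p^+(X)<\sqrt\Omega/\pi$.
\end{cor}

All three classes mentioned above satisfy this hypothesis. Thus Theorem~\ref{main} contains their density theorems for the spectrum $[0,\Omega]$ on the line, and adds the converses. On the other hand, both necessary conditions in terms of $\mu_p$ are false for a periodic step function (Section~\ref{sec:per}).

Theorem~\ref{main} leaves open whether the critical density is attained. We call $X$ a \emph{complete interpolating sequence} if it is a set of both stable sampling and interpolation, that is, if the reproducing kernels at $X$ form a Riesz basis. For $p$ with a single jump a Shannon-type sampling theorem was proved in \cite{GK17}, where it is asked whether such Riesz bases exist for more general $p$. The answer is positive for the class studied in \cite{CGK} and negative in general.

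\begin{thm}\label{crit}
\leavevmode
\begin{enumerate}
\item If $p$ is a positive step function with finitely many jumps, then $\pwo$ has a complete interpolating sequence for every $\Omega>0$.
\item For all $0<m<M$ there is a step function $p$, with values $m$ and $M$ and a locally finite set of jumps, such that $\pwo$ has no complete interpolating sequence for any $\Omega>0$.
\end{enumerate}
\end{thm}

Part (2) may be compared with the sets without Riesz bases of exponentials of Kozma, Nitzan and Olevskii \cite{KNO}, although here the spectral set is an interval.

The proof of Theorem~\ref{main} uses no estimate for the reproducing kernel. The necessary conditions follow from a dimension count in the spirit of Landau. For the sufficient conditions we follow Beurling's method of weak limits, which reduces sampling to a bound for the number of zeros of a function; see \cite{GRS} for this strategy in shift-invariant spaces. Interpolation is reduced to a lower bound for the sign changes of a high-pass function, a subject studied for $p\equiv1$ by Logan \cite{Log} and by Eremenko and Novikov \cite{EN}.

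The difficulty is that functions in $\pwo$ are not analytic, so Jensen's formula is unavailable. We extend $f$ to the plane by $\cosh(y\sqrt{A_p})f$, a device familiar from nodal geometry \cite{JL}, and add a conjugate function. The result solves a generalized Cauchy-Riemann system of the type introduced by Bers and Gelbart \cite{BG}, and is quasiregular. The main new step is an estimate for the winding of such functions (Proposition~\ref{wind}), which gives both bounds at once.

\subsection{Organization}
Section~\ref{sec:prel} collects facts about $A_p$ and the zeros of solutions. Section~\ref{sec:an} proves the winding estimate. In Section~\ref{sec:ex} we compute the critical density in examples and deduce Corollary~\ref{slow}. Theorem~\ref{main} is proved in Section~\ref{sec:dens} and Theorem~\ref{crit} in Section~\ref{sec:crit}.

\section{Spectral and Oscillation Theory of Sturm-Liouville Operators}\label{sec:prel}

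We assume \eqref{ell} and write $\omega=\sqrt\Omega$. The letter $C$ denotes constants that may change from line to line. They never depend on the interval $I$.

\subsection{The Paley-Wiener space}
The operator $A=A_p$ is the self-adjoint operator of the form $\fa(f)=\int p|f'|^2$ on $H^1=H^1(\bR)$. The map $(A+1)^{1/2}$ is an isomorphism $H^1\to L^2$ and $L^2\to H^{-1}$, so the functional calculus extends to $H^{-1}$. We write $P_\lambda=\chi_{[0,\lambda]}(A)$, $P=P_\Omega$ and $PW=\pwo$. On $PW$ we have $\fa(f)\le\Omega\|f\|_2^2$, and the reproducing kernel at $x$ is the real function $P\delta_x$.

Let $X$ be \emph{relatively separated}, i.e., $\sup_x\#(X\cap[x,x+1])<\infty$. For $c\in\ell^2(X)$ put $\nu_c=\sum_{x\in X}c_x\delta_x$. From $|h(x)|^2\le\int_x^{x+1}(|h|^2+2|hh'|)$ and duality we obtain
\begin{equation}\label{bessel}
\sum_{x\in X}|h(x)|^2\le C\|h\|_2\|h\|_{H^1},\qquad\|\nu_c\|_{H^{-1}}\le C\|c\|_2 .
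\end{equation}
In particular, the upper bound in \eqref{samp} holds. The adjoint of the restriction map $PW\to\ell^2(X)$ is $c\mapsto P\nu_c$. Hence $X$ is a set of interpolation if and only if, for some $C_1>0$,
\begin{equation}\label{riesz}
\|P\nu_c\|_2^2\ge C_1\|c\|_2^2\qquad\text{for all }c\in\ell^2(X).
\end{equation}

\begin{lem}\label{sep}
A set of stable sampling is relatively separated. A set of interpolation is separated, with distances at least $mC_1/\Omega$, where $C_1$ is as in \eqref{riesz}.
\end{lem}

\begin{proof}
Let $g(t)=\max(0,1-|t-x|/L)$ and $h=g-Pg$. Then $\Omega\|h\|_2^2\le\fa(h)\le\fa(g)\le2M/L$. For a large $L$, independent of $x$, it follows that $Pg\ge1/2$ on $[x,x+1]$. Since $\|Pg\|_2^2\le L$, \eqref{samp} gives $\#(X\cap[x,x+1])\le4C_2L$.

Let $X$ be a set of interpolation. By the open mapping theorem there is $K$ such that every $c$ has an interpolant of norm at most $K\|c\|_2$. For $x\neq x'$ in $X$, interpolating the unit vector at $x$ gives $1\le|x-x'|\,\|f'\|_2^2\le|x-x'|\,\Omega K^2/m$. So $X$ is separated, \eqref{riesz} holds, and one may take $K=C_1^{-1/2}$.
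\end{proof}

The following commutator estimate replaces the localization of the kernel.

\begin{lem}\label{comm}
For $\psi\in C_c([0,\infty))$ and $\ve>0$ there is $r\geq1$ such that
\[
\|[\theta,\psi(A)]\|_{H^{-1}\to H^1}\le\ve
\]
for all real Lipschitz functions $\theta$ with $|\theta|\le1$ and $|\theta'|\le1/r$.
\end{lem}

\begin{proof}
We have $\langle[A,\theta]f,g\rangle=\int p\theta'(f\bar g'-f'\bar g)$, so $[A,\theta]:H^1\to H^{-1}$ has norm $O(1/r)$. With $T=(A+1)^{-1}$, the operator $[\theta,T]=T[A,\theta]T:H^{-1}\to H^1$ has norm $O(1/r)$. The same then holds for every polynomial in $T$. Now $\psi(A)=T\varphi(T)T$ for some $\varphi\in C[0,1]$, and multiplication by $\theta$ is uniformly bounded on $H^{\pm1}$. Approximating $\varphi$ uniformly by polynomials gives the claim.
\end{proof}

\subsection{Zeros and rotation of solutions}
Write $\Delta_I\arg h$ for the increment of a continuous argument of a nonvanishing function $h$ along $I$. We use repeatedly that the increments for $h_1$ and $h_2$ differ by at most $\pi$ if $\re(h_1/h_2)\ge0$ on $I$.

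The equation $-(pu')'=\zeta^2u$, $\zeta\neq0$, is equivalent to the system
\begin{equation}\label{sys}
u'=\zeta v/p,\qquad v'=-\zeta u .
\end{equation}
For real $\zeta$ and a real nontrivial solution, the Pr\"ufer angle $\arg(u+iv)$ has derivative $-\zeta(u^2+v^2/p)/(u^2+v^2)$. Hence the distances between consecutive zeros of $u$ are bounded above and below, $N(I)\asymp|I|$ for long intervals, and
\begin{equation}\label{pruefer}
|\Delta_I\arg(u+iv)\pm\pi N(I)|\le2\pi\qquad\text{if }\zeta=\pm\omega .
\end{equation}
We write $N_\lambda$ for the counting function with $\lambda>0$ in place of $\Omega$. If $J$ is an interval between two zeros of a real nontrivial solution of $-(pu')'=\lambda u$, then
\begin{equation}\label{wirt}
\int_Jp|f'|^2\ge\lambda\int_J|f|^2\qquad\text{for all }f\in H^1\text{ that vanish at the zeros of }u\text{ in }\bar J,
\end{equation}
because $\lambda$ is the lowest Dirichlet eigenvalue of each nodal interval.

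For $\zeta=\sigma+i\ve$ and a complex solution of \eqref{sys} we put
\[
\varrho^2=|u|^2+|v|^2,\qquad D=-\im(\bar uv),\qquad w_+=u+iv,\qquad w_-=\bar u+i\bar v .
\]
A direct computation gives
\begin{equation}\label{ident}
|w_\pm|^2=\varrho^2\pm2D,\qquad D'=\ve\,(|u|^2+|v|^2/p).
\end{equation}
The next lemma is a uniform version of the well-known continuity of the rotation number, cf.\ \cite{JM,CS}.

\begin{lem}\label{rot}
For every $\delta>0$ there is $\eta\in(0,\omega)$ with the following property. Let $\tau\in\{\omega,-\omega\}$, let $\zeta=\sigma+i\ve$ with $\ve\ge0$ and $|\zeta-\tau|\le\eta$, and let $(u,v)$ solve \eqref{sys} with $u(0)=1$, $v(0)=0$. Then $E_0=\re u+i\re v$ has no zeros, and
\[
|\Delta_I\arg E_0+\sgn(\tau)\pi N(I)|\le\delta|I|+C
\]
for all intervals $I$, with an absolute constant $C$. In particular,
\begin{equation}\label{cont}
|N_\lambda(I)-N(I)|\le\delta|I|+C\qquad\text{if }|\sqrt\lambda-\omega|\le\eta .
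\end{equation}
\end{lem}

\begin{proof}
We have $2E_0=w_++w_-$. If $\ve=0$, then $(u,v)$ is real and $E_0$ does not vanish. If $\ve>0$, then $xD(x)>0$ for $x\ne0$ by \eqref{ident}, so again $E_0$ does not vanish.

Let $J\subset[0,\infty)$ have length at most $L=5\pi/\delta$. Let $(\tilde u,\tilde v)$ solve \eqref{sys} for $\zeta=\tau$, with the same data as $(u,v)$ at the left endpoint of $J$. We mark its associated quantities by a tilde. On $J$ we have $D\ge0$, and $\tilde D$ is a nonnegative constant. Therefore
\[
\re(E_0/w_+)\ge0,\qquad\re(\tilde E_0/\tilde w_+)\ge0,\qquad|\tilde w_+|\ge\tilde\varrho .
\]
If $\eta$ is small in terms of $L,m,M,\omega$, Gronwall's inequality gives $|w_+-\tilde w_+|<\tilde\varrho$ on $J$, so that $\re(w_+/\tilde w_+)>0$. Since $\tilde E_0$ comes from a real nontrivial solution, \eqref{pruefer} yields
\[
|\Delta_J\arg E_0+\sgn(\tau)\pi N(J)|\le5\pi .
\]
For $J\subset(-\infty,0]$ we argue with $w_-$ in place of $w_+$. Now cut $I$ into at most $|I|/L+2$ such intervals and sum. Finally, \eqref{cont} follows from the case $\ve=0$ and \eqref{pruefer}.
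\end{proof}

\subsection{Weak limits}
Let $X$ be separated and $t_n\in\bR$. Put $p_n=p(\cdot+t_n)$ and $X_n=X-t_n$. Along a subsequence, $1/p_n\to1/p_*$ in the weak-$*$ topology of $L^\infty$, where $p_*$ satisfies \eqref{ell}. Also $X_n$ converges locally to a separated, possibly empty, set $X_*$. We call $(p_*,X_*)$ a \emph{weak limit} of $(p,X)$ and denote the counting function of $p_*$ by $N_*$.

\begin{lem}\label{limit}
If $D_N^-(X)>1$, there are $\delta,C>0$ such that every weak limit satisfies
\[
\#(X_*\cap I)\ge N_*(I)+\delta|I|-C\qquad\text{for all }I .
\]
If $D_N^+(X)<1$, the same holds with the inequality $\#(X_*\cap I)\le N_*(I)-\delta|I|+C$.
\end{lem}

\begin{proof}
For $(p,X)$ and its translates this is the definition of the densities, since $N(I)\asymp|I|$ for long intervals. The solutions of \eqref{sys} for $p_n$, with $\zeta=\omega$ and fixed data at $0$, are locally uniformly Lipschitz. Passing to the limit in the integrated equations shows that they converge locally uniformly to the solution for $p_*$. By \eqref{pruefer}, for fixed $I$ and large $n$ the counting functions of $p_n$ and $p_*$ differ on $I$ by at most $5$. The numbers of points of $X_n$ and $X_*$ in $I$ differ by at most $2$.
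\end{proof}

\section{Generalized Analytic Functions}\label{sec:an}

\subsection{The Cauchy-Riemann system of $A_p$}
\begin{defn}
A continuous function $\Phi=F+iG\in H^1_{loc}(U)$ on a domain $U\subset\bR^2$, with $F,G$ real, is \emph{$p$-analytic} if
\begin{equation}\label{CR}
G_y=p(x)F_x,\qquad G_x=-F_y .
\end{equation}
\end{defn}

These functions form a \emph{real} vector space that contains the complex constants. The Jacobian of $\Phi$ is $pF_x^2+F_y^2$, which is comparable to $|\nabla\Phi|^2$ by \eqref{ell}. Thus $\Phi$ is quasiregular. By Stoilow's factorization theorem \cite[Sec.~5.3 and 5.5]{AIM}, $\Phi=h\circ\chi$ with an orientation preserving homeomorphism $\chi$ of the plane and a holomorphic function $h$. If $U$ is the upper half-plane, $\chi$ can be chosen to preserve $U$. We use two consequences for $\Phi\not\equiv0$.
\begin{enumerate}
\item[(A)] The zeros of $\Phi$ are isolated and have positive multiplicities. The argument principle and Rouch\'e's theorem hold.
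\item[(B)] If $U$ is the upper half-plane and $\Phi$ is continuous on $\bar U$, then $\Phi$ does not vanish identically on any interval of the real axis.
\end{enumerate}

The role of the exponential function is played by a solution with complex $\zeta$. The imaginary part of $\zeta$ forces growth in both horizontal directions.

\begin{lem}\label{compar}
Fix $\sigma\in\bR$. For $\ve>0$ let $\zeta=\sigma+i\ve$, and let $(u,v)$ solve \eqref{sys} with $u(0)=1$, $v(0)=0$. Then
\[
E(x,y)=\re\big(e^{\zeta y}u(x)\big)+i\re\big(e^{\zeta y}v(x)\big)
\]
is $p$-analytic in the plane and locally bounded, uniformly in $\ve\le1$. There is $c>0$ such that for all small $\ve$
\[
|E(x,y)|\ge c\,\ve\,e^{c\ve|x|+\sigma y}\qquad\text{for }x\in\bR,\ 0\le y\le\ve^{-1/2}.
\]
\end{lem}

\begin{proof}
The equations \eqref{CR} follow from \eqref{sys}, and local boundedness follows from Gronwall's inequality. As $\ve\to0$, the function $e^{-\sigma y}E$ approaches $u+iv$ for $\zeta=\sigma$, uniformly for $|x|\le1$ and $0\le y\le\ve^{-1/2}$. This limit has no zeros, which settles the case $|x|\le1$.

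Let $|x|\ge1$. Since $\log\varrho$ is Lipschitz uniformly in $\ve\le1$, \eqref{ident} gives $|D(x)|\ge c_1\ve\varrho(x)^2$ and $|D(\pm1)|\ge c_1\ve$. Moreover $D'\ge c_2\ve\varrho^2\ge2c_2\ve|D|$, whence $|D(x)|\ge c_1\ve e^{2c_2\ve(|x|-1)}$. From $2e^{-\sigma y}E=e^{i\ve y}w_++e^{-i\ve y}w_-$ and $|w_+|+|w_-|\le2\varrho$ we conclude that
\[
e^{-\sigma y}|E|\ge\tfrac12\big||w_+|-|w_-|\big|\ge\frac{|D|}{\varrho}\ge(c_1\ve|D|)^{1/2}\ge c_1\ve\,e^{c_2\ve(|x|-1)} .\qedhere
\]
\end{proof}

\subsection{A winding estimate}
If $R$ is holomorphic, then $\arg R$ is monotone along the level curves of $|R|$. A quotient of two $p$-analytic functions need not be quasiregular, but a coarse form of this monotonicity survives, because the equation $R=s$ for real $s$ is governed by (A).

\begin{lem}\label{top}
Let $\Psi$ and $E$ be $p$-analytic near a closed rectangle $Q$ with sides parallel to the axes, and assume that $E$ has no zeros in $Q$. Let $R=\Psi/E$ and $t>0$. Suppose that
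\begin{enumerate}
\item[(i)] $|R|<t$ on the top and on the vertical sides of $Q$,
\item[(ii)] $R$ omits the values $0$ and $t$ on the bottom of $Q$,
\item[(iii)] $|R|\ge t$ on a connected set $\Gamma\subset Q$ that contains two points $a_1,a_2$ of the bottom.
\end{enumerate}
Then there is an interval $I$ of the bottom, containing $a_1$ and $a_2$, such that $|R|>t/2$ at its endpoints and $\Delta_I\arg R\ge-3\pi$.
\end{lem}

\begin{proof}
By (i) and (iii), $R$ is not constant. So (A) applies to $\Psi-sE$ for every real $s$. Let $z_1,\dots,z_k$ be the solutions of $R=t$ in $Q$; they are interior points. Let $K$ be the component of the compact set $\Sigma=\{z\in Q:|R(z)|\ge t\}$ that contains $\Gamma$. Choose disjoint closed discs $D_j$ with centers $z_j$ in the interior of $Q$, such that $D_j\cap K=\emptyset$ whenever $z_j\notin K$. Choose $s\in(t/2,t)$ so close to $t$ that
\begin{equation}\label{close}
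t-s<|R-t|\qquad\text{on }Q\setminus\textstyle\bigcup_j\operatorname{int}D_j .
\end{equation}
Then all zeros of $R-s$ lie in the discs. By Rouch\'e's theorem, $R-s$ and $R-t$ have equally many zeros in each disc.

\emph{Step 1: an arc around $K$.} Let $V$ be a relatively open neighborhood of $K$ in $Q$ on which $|R|>s$, and which misses the top, the vertical sides and the discs $D_j$ with $z_j\notin K$. Since $K$ is a component of a compact set, $\Sigma$ splits into disjoint compact sets $\Sigma_1,\Sigma_2$ with $K\subset\Sigma_1\subset V$. Take a smooth function on $Q$ that equals $1$ on $\Sigma_1$ and $0$ on $\Sigma_2\cup(Q\setminus V)$. A generic level set, at a level in $(0,1)$, consists of finitely many disjoint closed curves and arcs with both ends on the bottom, all contained in $V\setminus\Sigma$.

A path in general position from $K$ to the top crosses this level set an odd number of times. Hence one of its components, $\gamma$, separates $K$ from the top. It is not a closed curve, because $K$ meets the bottom. Thus $\gamma$ and an interval $I$ of the bottom bound a Jordan domain $W$ with $K\subset\overline W$. In particular $a_1,a_2\in I$, and $s<|R|<t$ on $\gamma$.

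\emph{Step 2: counting.} For $a\in\{0,s,t\}$ let $n(a)$ be the number of zeros of $\Psi-aE$ in $W$. If $\gamma$ is oriented from right to left, then
\[
2\pi n(a)=\Delta_I\arg(R-a)+\Delta_\gamma\arg(R-a).
\]
If $z_j\in K$, then $z_j\in W$. If $z_j\notin K$, then $D_j$ lies entirely inside or entirely outside $W$. Therefore $n(s)\le n(t)$.

On $\gamma$ both $(t-R)/t$ and $(R-s)/R$ have positive real part. On $I$ the same is true of $(R-s)/(R-t)$, by \eqref{close}. Using first $n(0)\ge0$ and then $n(s)\le n(t)$, we obtain
\begin{align*}
\Delta_I\arg R&\ge-\Delta_\gamma\arg R\ge-\Delta_\gamma\arg(R-s)-\pi\\
&\ge\Delta_I\arg(R-s)-\Delta_I\arg(R-t)-\Delta_\gamma\arg(R-t)-\pi\ge-3\pi .\qedhere
\end{align*}
\end{proof}

We say that $\Phi$ has \emph{type $\tau$} if it is $p$-analytic for $y>0$, continuous for $y\ge0$, and
\begin{equation}\label{type}
|\Phi(x,y)|\le C(1+|x|)(1+y)e^{\tau y}\qquad(x\in\bR,\ y\ge0).
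\end{equation}

\begin{prop}\label{wind}
Let $\Phi\not\equiv0$ have type $\tau\in\{\omega,-\omega\}$, and let $\delta,r>0$. Then there are $b>r$ and $d>0$ with the following property. For every $c\in\bC$ with $|c|<d$ there are arbitrarily small $y>0$ and intervals $I$ with $[-r,r]\subset I\subset[-b,b]$, such that $\Phi(\cdot,y)+c$ has no zeros on $I$, has modulus at least $d$ at the endpoints of $I$, and satisfies
\[
\Delta_I\arg\big(\Phi(\cdot,y)+c\big)\ge-\sgn(\tau)\pi N(I)-\delta|I|-C .
\]
Here $C$ is an absolute constant.
\end{prop}

\begin{proof}
By (A) and (B) there are $a_1<-r$, $a_2>r$ and a polygonal arc $\Gamma$ from $(a_1,0)$ to $(a_2,0)$ on which $\Phi$ has no zeros. We may assume that $\Gamma$ begins and ends with vertical segments and lies in $\{y>0\}$ apart from its endpoints.

Take $\eta$ from Lemma~\ref{rot}, put $\sigma=\tau+\eta/2$, and let $E$ be the function of Lemma~\ref{compar} for a small $\ve<\eta/2$. There is $t>0$, \emph{independent of $\ve$}, such that $|\Phi|>2t|E|$ on $\Gamma$. Let $b=\ve^{-2}$ and $Q=[-b,b]\times[0,\ve^{-1/2}]$. By Lemma~\ref{compar} and \eqref{type}, for some $c_0>0$,
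\[
|\Phi/E|\le C\ve^{-1}(1+|x|)e^{-c_0\ve|x|}(1+y)e^{-\eta y/2}\qquad\text{on }Q .
\]
On the top and the vertical sides of $Q$, the right-hand side tends to $0$ uniformly as $\ve\to0$. Fix $\ve$ so small that $|\Phi/E|<t/2$ there and $\Gamma\subset Q$. Put $d=\frac t2\min_Q|E|$.

Let $|c|<d$ and $R=(\Phi+c)/E$. Then $|R|>t$ on $\Gamma$, and $|R|<t$ on the top and the vertical sides. By (A), $R$ takes the values $0$ and $t$ at only countably many points with $y>0$. So for all small $y>0$ outside a countable set, Lemma~\ref{top} applies to $[-b,b]\times[y,\ve^{-1/2}]$. It gives an interval $I\supset[a_1,a_2]$ with $\Delta_I\arg R(\cdot,y)\ge-3\pi$ and with $|\Phi+c|\ge d$ at the endpoints.

For small $y$, uniform continuity on $Q$ gives $\Delta_I\arg E(\cdot,y)\ge\Delta_I\arg E(\cdot,0)-\pi$. Since $E(\cdot,0)=E_0$, Lemma~\ref{rot} completes the proof.
\end{proof}

\subsection{Zeros and sign changes}
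A real function \emph{changes sign $k$ times} on $I$ if it takes nonzero values of alternating sign at $k+1$ increasing points of $I$.

\begin{cor}\label{zeros}
Let $\Phi=F+iG\not\equiv0$ and $\delta>0$.
\begin{enumerate}
\item Suppose that $\Phi$ is $p$-analytic in the plane, has type $\omega$, and satisfies $\Phi(x,-y)=\overline{\Phi(x,y)}$. Then there are arbitrarily long intervals $I$ that contain at most $N(I)+\delta|I|$ zeros of $\Phi(\cdot,0)$.
\item Suppose that $\Phi$ has type $-\omega$ and $\Phi(\cdot,0)\in H^1_{loc}(\bR)$. Then there are arbitrarily long intervals $I$ on which $F(\cdot,0)$, after addition of a real constant, changes sign at least $N(I)-\delta|I|$ times.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Proposition~\ref{wind} with $r$ large.

(1) Take $c=0$, and take $y$ so small that $\Phi$ oscillates by less than $d$ on each segment $\{x\}\times[-y,y]$ with $|x|\le b$. Then each vertical side of $I\times[-y,y]$ contributes at most $\pi$ to the increment of $\arg\Phi$ around this rectangle. By symmetry, each horizontal side contributes $-\Delta_I\arg\Phi(\cdot,y)$. So the rectangle contains at most $N(I)+\delta|I|/\pi+C$ zeros.

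(2) The curve $\Phi([-b,b]\times\{0\})$ is rectifiable and therefore has area zero. So we can choose $|c|<d$ such that $\Phi(\cdot,0)+c$ has no zeros on $[-b,b]$. Taking $y$ small, we obtain
\[
\Delta_I\arg(\Phi(\cdot,0)+c)\ge\pi N(I)-\delta|I|-C .
\]
The argument thus passes through at least $N(I)-\delta|I|/\pi-C$ consecutive multiples of $\pi$. At these points $F(\cdot,0)+\re c$ has alternating signs.
\end{proof}

\section{Concrete examples}\label{sec:ex}

\subsection{Slowly varying coefficients}
Corollary~\ref{slow} follows from Theorem~\ref{main} and the following classical estimate.

\begin{prop}
For every compact interval $I$,
\[
|\pi N(I)-\omega\mu_p(I)|\le\tfrac14\Var_I(\log p)+3\pi .
\]
\end{prop}

\begin{proof}
First let $p$ be a step function. For a real solution of \eqref{sys} with $\zeta=\omega$, put $\vartheta=\arg(u+iv/\sqrt p)$. This differs from $\arg(u+iv)$ by less than $\pi/2$. Where $p$ is constant, $\vartheta'=-\omega/\sqrt p$. For fixed $(u,v)$ we have $\partial\vartheta/\partial\log p=-\frac14\sin2\vartheta$, so a jump of $\log p$ of size $h$ changes $\vartheta$ by at most $|h|/4$. Hence
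\[
|\Delta_I\arg(u+iv)+\omega\mu_p(I)|\le\tfrac14\Var_I(\log p)+\pi .
\]
A function of bounded variation on $I$ is a uniform limit of step functions with no larger variation, so this inequality holds in general. Now use \eqref{pruefer}.
\end{proof}

\subsection{A periodic step function}\label{sec:per}
Let $m<M$. Let $p_0$ be the periodic function that alternately equals $m$ on intervals of length $\sqrt m$ and $M$ on intervals of length $\sqrt M$. A period has $\mu_{p_0}$-measure $2$. For $\zeta=\omega$, the transfer matrix of \eqref{sys} across an interval where $p_0=s^2$ is
\[
\begin{pmatrix}\cos\omega&s^{-1}\sin\omega\\-s\sin\omega&\cos\omega\end{pmatrix}.
\]
So the monodromy matrix has trace $2-4B^2\sin^2\omega$, where $B=\frac12\big((M/m)^{1/4}+(m/M)^{1/4}\big)>1$. By Floquet theory \cite{Eas}, $A_{p_0}$ has no eigenvalues and its spectrum is $\{\lambda\ge0:B|\sin\sqrt\lambda|\le1\}$. The first gap is $(\alpha,\beta)$, with
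\[
\sqrt\alpha=\arcsin(1/B),\qquad\sqrt\beta=\pi-\arcsin(1/B).
\]
For $\omega=\pi/2$ there is a solution with exactly one zero per period, and the mean number of zeros per period is constant in a gap. Hence $N(I)=\frac12\mu_{p_0}(I)+O(1)$ for all $\Omega\in(\alpha,\beta)$.

By Theorem~\ref{main}, the critical density with respect to $\mu_{p_0}$ is $1/2$ rather than $\omega/\pi$. For $\pi/2<\omega<\sqrt\beta$ there are therefore sets of stable sampling with $D^-_{p_0}<\omega/\pi$. For $\sqrt\alpha<\omega<\pi/2$ there are sets of interpolation with $D^+_{p_0}>\omega/\pi$.

\subsection{A degenerate coefficient}\label{sec:deg}
The lower bound in \eqref{ell} cannot be omitted. For $n\ge3$ let $p=n^{-2}$ on the two intervals of length $1/n$ adjacent to $[2^n,2^n+1]$, and let $p=1$ elsewhere. Each short interval has $\mu_p$-measure one, so $N(I)=\omega|I|/\pi+o(|I|)$. Let $X$ be the lattice $a\bZ$ with the points in the intervals $[2^n-1,2^n+2]$ removed. Then $D_N^-(X)=\pi/(a\omega)$, which can be arbitrarily large.

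Let $g_n$ be the continuous function that equals $1$ on $[2^n,2^n+1]$, is linear on the two short intervals, and vanishes elsewhere. For $h_n=g_n-Pg_n$ we have $\Omega\|h_n\|_2^2\le\fa(h_n)\le\fa(g_n)=2/n$, so $\|Pg_n\|_2\to1$. On $X$ we have $Pg_n=-h_n$, and $p=1$ within distance $1/2$ of $X$. Thus $\sum_{x\in X}|Pg_n(x)|^2=O(1/n)$, and $X$ is not a set of stable sampling.

\section{A Density Theorem for Measurable Coefficients}\label{sec:dens}

\subsection{Necessary conditions}
For a compact interval $I$ and $r\ge1$ let $I_r$ be the closed $r$-neighborhood of $I$, and put $\theta(x)=\min(1,\operatorname{dist}(x,I)/r)$.

\begin{prop}\label{nec}
If $X$ is a set of stable sampling, then $D_N^-(X)\ge1$. If $X$ is a set of interpolation, then $D_N^+(X)\le1$.
\end{prop}

\begin{proof}
In both cases $X$ is relatively separated by Lemma~\ref{sep}.

\emph{Sampling.} Fix $0<\lambda<\lambda'<\Omega$ and a continuous $\psi$ with $\psi=1$ on $[0,\lambda']$ and $\psi=0$ on $[\Omega,\infty)$. Take a real solution of $-(pu')'=\lambda u$, and let $V_I$ be the span of its restrictions to the nodal intervals contained in $I$. Then $\dim V_I\ge N_\lambda(I)-1$, and $\fa(g)=\lambda\|g\|_2^2$ on $V_I$. For $g\in V_I$ the function $f=\psi(A)g$ lies in $PW$ and satisfies
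\[
\|f\|_2^2\ge\|P_{\lambda'}g\|_2^2\ge(1-\lambda/\lambda')\|g\|_2^2 .
\]
Given $\ve>0$, choose $r$ by Lemma~\ref{comm}. Since $\theta g=0$, we have $\|\theta f\|_{H^1}\le\ve\|g\|_2$.

If $\dim V_I>\#(X\cap I_r)$, we can choose $g\ne0$ such that $f$ vanishes on $X\cap I_r$. Then $f=\theta f$ on $X$, and \eqref{bessel} gives $\sum_X|f(x)|^2\le C\ve^2\|g\|_2^2$. For small $\ve$ this contradicts \eqref{samp}. Hence there is $r$, independent of $I$, with $\#(X\cap I_r)\ge N_\lambda(I)-1$. Letting $\lambda\uparrow\Omega$ and using \eqref{cont}, we get $D_N^-(X)\ge1$.

\emph{Interpolation.} Fix $\Omega<\lambda'<\lambda$ and a continuous $\psi$ with $\psi=1$ on $[0,\Omega]$ and $\psi=0$ on $[\lambda',\infty)$. For $c$ supported in $X\cap I$ let $f=\psi(A)\nu_c$. Then $\fa(f)\le\lambda'\|f\|_2^2$, and $\|f\|_2^2\ge C_1\|c\|_2^2$ by \eqref{riesz}. With $r$ from Lemma~\ref{comm}, we obtain $\|\theta f\|_2\le C\ve\|c\|_2\le C\ve\|f\|_2$.

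Let $J\supset I_r$ be the smallest closed interval whose endpoints are zeros of the solution that defines $N_\lambda$. If $\#(X\cap I)>N_\lambda(J)$, we can choose $c\ne0$ such that $f$ vanishes at all these zeros in $J$. By \eqref{wirt},
\[
\lambda(1-C\ve^2)\|f\|_2^2\le\lambda\int_J|f|^2\le\fa(f)\le\lambda'\|f\|_2^2,
\]
which is false for small $\ve$. Thus $\#(X\cap I)\le N_\lambda(I)+C$, where $C$ depends on $\lambda$ but not on $I$. Now let $\lambda\downarrow\Omega$ and use \eqref{cont}.
\end{proof}

\subsection{Two compactness lemmas}
The first lemma selects the points at which we take weak limits.

\begin{lem}\label{center}
Let $\rho_0\ne0$ and $\rho_1$ be finite positive measures on $\bR$ with $\rho_1(\bR)\le K\rho_0(\bR)$, where $K>0$. Then there is $t\in\bR$ with $\rho_0([t,t+1])>0$ and
\[
\int\frac{d\rho_1(x)}{1+(x-t)^2}\le2\pi K\rho_0([t,t+1]).
\]
\end{lem}

\begin{proof}
Otherwise integration over $t$ gives $\pi\rho_1(\bR)\ge2\pi K\rho_0(\bR)$.
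\end{proof}

For a function $\Phi$ on the upper half-plane we put
\[
W_\tau\Phi(x)=\int_0^\infty\big(|\Phi|^2+|\Phi_x|^2+|\Phi_y|^2+|\Phi_{xy}|^2\big)\frac{e^{-2\tau y}}{(1+y)^2}\,dy .
\]

\begin{lem}\label{compact}
Let $p_n$ satisfy \eqref{ell} with fixed $m,M$, and let $1/p_n\to1/p_*$ weak-$*$. Let $\Phi_n$ be $p_n$-analytic in the upper half-plane with
\[
\sup_n\int_\bR\frac{W_\tau\Phi_n(x)}{1+x^2}\,dx<\infty .
\]
Then a subsequence converges, locally uniformly for $y\ge0$, to a $p_*$-analytic function $\Phi$ of type $\tau$ with $\Phi(\cdot,0)\in H^1_{loc}$. If the $\Phi_n$ are $p_n$-analytic in the plane and $\Phi_n(x,-y)=\overline{\Phi_n(x,y)}$, then $\Phi$ is $p_*$-analytic in the plane and has the same symmetry.
\end{lem}

\begin{proof}
Apply the one-dimensional Sobolev inequality in each variable. On a unit square, the $L^2$-norms of $\Phi_n$ and its three derivatives in $W_\tau$ then control the supremum of $\Phi_n$ and its $H^1$-norms on all horizontal and vertical segments. This gives \eqref{type} uniformly in $n$, equicontinuity on compact subsets of $\{y\geq 0\}$, and local $H^1$-bounds in the half-plane and on its boundary. Since $p_n$ does not depend on $y$, the system \eqref{CR} means that
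\[
\int F_n\varphi_x=\int G_n\varphi_y/p_n,\qquad\int G_n\varphi_x=-\int F_n\varphi_y
\]
for all test functions $\varphi$. These identities pass to the limit. In the symmetric case all bounds and identities hold in the whole plane.
\end{proof}

\subsection{Sufficient conditions}
Since $P$ commutes with complex conjugation, it suffices to consider real functions and real sequences.

\begin{prop}\label{sufsamp}
If $X$ is separated and $D_N^-(X)>1$, then $X$ is a set of stable sampling.
\end{prop}

\begin{proof}
For real $f\in PW$ define $\Phi=F+iG$ by
\[
F(\cdot,y)=\cosh(y\sqrt A)f,\qquad G(\cdot,y)=p\,\partial_x\frac{\sinh(y\sqrt A)}{\sqrt A}f .
\]
Then $G_y=pF_x$ and $G_x=-\sqrt A\sinh(y\sqrt A)f=-F_y$. Thus $\Phi$ is $p$-analytic in the plane, $\Phi(x,-y)=\overline{\Phi(x,y)}$, and $\Phi(\cdot,0)=f$. We have $\|h'\|_2\asymp\|\sqrt Ah\|_2$ for $h\in H^1$. So by the spectral theorem and \eqref{CR}, the functions $\Phi,\Phi_x,\Phi_y,\Phi_{xy}$ have $L^2(dx)$-norms at most $Ce^{\omega|y|}\|f\|_2$. Hence $\int W_\omega\Phi\le C\|f\|_2^2$.

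Suppose that the lower bound in \eqref{samp} fails. Then there are real $f_n\ne0$ in $PW$ with $\sum_X|f_n(x)|^2\le\|f_n\|_2^2/n$. Let $\Phi_n$ be their extensions, and apply Lemma~\ref{center} to
\[
\rho_0=|f_n|^2\,dx,\qquad\rho_1=W_\omega\Phi_n\,dx+n\sum_{x\in X}|f_n(x)|^2\delta_x .
\]
We translate by the resulting points $t_n$ and multiply by constants, keeping the names $f_n,\Phi_n$. Then
\[
\int_0^1|f_n|^2=1,\qquad\int\frac{W_\omega\Phi_n(x)}{1+x^2}\,dx+n\sum_{x\in X_n}\frac{|f_n(x)|^2}{1+x^2}\le C .
\]
Pass to a weak limit $(p_*,X_*)$. Lemma~\ref{compact} yields a symmetric $p_*$-analytic function $\Phi$ of type $\omega$ in the plane, with $\int_0^1|\Phi(x,0)|^2dx=1$, that vanishes on $X_*$. By Corollary~\ref{zeros}(1) for $p_*$, for every $\delta>0$ there are arbitrarily long intervals with $\#(X_*\cap I)\le N_*(I)+\delta|I|$. This contradicts Lemma~\ref{limit}.
\end{proof}

\begin{prop}\label{sufint}
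If $X$ is separated and $D_N^+(X)<1$, then $X$ is a set of interpolation.
\end{prop}

\begin{proof}
For real $c\in\ell^2(X)$ let $g=A^{-2}(1-P)\nu_c$. The function $\lambda^{-2}\chi_{(\Omega,\infty)}(\lambda)$ is bounded by $C(1+\lambda)^{-2}$, so \eqref{bessel} gives $\|(1+A)^{3/2}g\|_2\le C\|c\|_2$. Hence the functions
\[
g_0=g,\qquad g_1=pg',\qquad g_2=-Ag,\qquad g_3=pg_2'
\]
have $L^2$-norms at most $C\|c\|_2$. They satisfy
\begin{equation}\label{chain}
g_0'=g_1/p,\qquad g_1'=g_2,\qquad g_2'=g_3/p,\qquad g_3'=\nu_c-P\nu_c .
\end{equation}
For $y\ge0$ define $\Phi=F+iG$ by
\[
F(\cdot,y)=e^{-y\sqrt A}g,\qquad G(\cdot,y)=-p\,\partial_xA^{-1/2}e^{-y\sqrt A}g .
\]
This function is $p$-analytic. Since $Pg=0$, the functions $\Phi,\Phi_x,\Phi_y,\Phi_{xy}$ have $L^2(dx)$-norms at most $Ce^{-\omega y}\|c\|_2$. Hence $\int W_{-\omega}\Phi\le C\|c\|_2^2$.

Suppose that \eqref{riesz} fails. For each $n$ choose a real $c\ne0$ with $\|P\nu_c\|_2^2\le\|c\|_2^2/n$, and apply Lemma~\ref{center} to
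\[
\rho_0=\sum_{x\in X}|c_x|^2\delta_x,\qquad
\rho_1=\rho_0+\Big(W_{-\omega}\Phi+\sum_{j=0}^3|g_j|^2+n|P\nu_c|^2\Big)dx .
\]
Translate by the resulting $t_n$, normalize so that $\rho_0([0,1])=1$, and pass to a weak limit $(p_*,X_*)$. Along a subsequence the following hold.
\begin{itemize}
\item The measures $\nu_c$ converge weakly on compact sets to a measure $\nu_*$ supported on $X_*$. We have $\nu_*\ne0$, because the $X_n$ are uniformly separated.
\item The functions $P\nu_c$ tend to $0$ in $L^2_{loc}$.
\item By \eqref{chain}, the functions $g_j$ have locally uniformly bounded variation, and so converge in $L^1_{loc}$.
\item By Lemma~\ref{compact}, the functions $\Phi$ converge to a $p_*$-analytic function $\Phi_*$ of type $-\omega$ with $\Phi_*(\cdot,0)\in H^1_{loc}$.
\end{itemize}
The limits of the $g_j$, again denoted by $g_j$, satisfy \eqref{chain} with $p_*$ in place of $p$ and with $g_3'=\nu_*$. Also $g_0=\re\Phi_*(\cdot,0)$. Since $\nu_*\ne0$, we have $g_0\not\equiv0$, and so $\Phi_*\not\equiv0$.

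If $g_0$ plus a constant changes sign $k$ times on $I$, then three applications of the fundamental theorem of calculus show that $g_3$ changes sign $k-3$ times on $I\setminus X_*$. But $g_3$ is constant on each component of $\bR\setminus X_*$, so $k\le\#(X_*\cap I)+3$. By Corollary~\ref{zeros}(2), for every $\delta>0$ there are arbitrarily long intervals with $\#(X_*\cap I)\ge N_*(I)-\delta|I|-3$. This contradicts Lemma~\ref{limit}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The necessary conditions are Lemma~\ref{sep} and Proposition~\ref{nec}. The sufficient conditions are Propositions~\ref{sufsamp} and~\ref{sufint}.\qed

\section{Riesz Bases of Reproducing Kernels}\label{sec:crit}

\subsection{Finitely many jumps}
Let $p$ be a step function with finitely many jumps. Choose half-lines $I_-\subset(-\infty,-1)$ and $I_+\subset(1,\infty)$ on which $p$ is constant, say $p=q_j^{-2}$ on $I_j$. Put $s(x)=q_j|x|$ for $x\in I_j$. We use the kernel formula of Celiz, Gr\"ochenig and Klotz \cite[Thm.~3.1, Lem.~3.4, Thm.~3.8]{CGK} in the following form.

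\begin{prop}[\cite{CGK}]\label{scat}
There are solutions $\psi_\pm(\xi,\cdot)$ of $-(p\psi')'=\xi^2\psi$, $0<\xi\le\omega$, and symmetric unitary matrices $S(\xi)=(S_{jl}(\xi))_{j,l=\pm}$ with $S_{+-}(\xi)\neq0$, such that
\[
\psi_l(\xi,x)=\sqrt{q_j}\,\big(\delta_{jl}e^{-i\xi s(x)}+S_{jl}(\xi)e^{i\xi s(x)}\big)\qquad(x\in I_j),
\]
and the reproducing kernel of $PW$ is
\[
k(x,y)=\frac1{2\pi}\int_0^\omega\sum_{l=\pm}\overline{\psi_l(\xi,x)}\,\psi_l(\xi,y)\,d\xi .
\]
Moreover, $S$ extends smoothly to $[0,\omega]$, and $S(0)$ is real.
\end{prop}

In the notation of \cite{CGK}, $\psi_-=\sqrt{q_0}\,\Phi^+/a_0^+$ and $\psi_+=\sqrt{q_n}\,\Phi^-/b_n^-$. The entries of $S$ are $b_0^+/a_0^+$, $a_n^-/b_n^-$ and $\sqrt{q_0/q_n}/a_0^+$. These are quotients of almost periodic polynomials in $\xi$ with real coefficients, and the denominators are bounded away from zero. This gives the last assertion.

\begin{proof}[Proof of Theorem~\ref{crit}(1)]
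The idea is to choose a solution at whose zeros the leading term of the scattered part of the kernel vanishes. By unitarity and symmetry of $S$, for $x\in I_j$ and $y\in I_l$,
\begin{equation}\label{kern}
k(x,y)=\frac{\sqrt{q_jq_l}}{\pi}\re\int_0^\omega\big(\delta_{jl}e^{i\xi(s(x)-s(y))}+S_{jl}(\xi)e^{i\xi(s(x)+s(y))}\big)\,d\xi .
\end{equation}

Choose $\phi_\pm\in\bR$ such that the matrix $\tilde S_{jl}=e^{i(\phi_j+\phi_l)}S_{jl}(\omega)$ has real entries $\tilde S_{--}$ and $\tilde S_{+-}$. Unitarity and $\tilde S_{+-}\ne0$ force $\tilde S_{++}=-\tilde S_{--}$. So $\tilde S$ is a real reflection. It has a real eigenvector $(a_-,a_+)$ for the eigenvalue $-1$, and $a_\pm\ne0$ because $\tilde S_{+-}\ne0$. The solution $u=\frac i2\sum_le^{i\phi_l}a_l\psi_l(\omega,\cdot)$ satisfies
\[
u(x)=\sqrt{q_j}\,a_j\sin(\omega s(x)-\phi_j)\qquad(x\in I_j),
\]
and is therefore real. Let $Z$ be its zero set.

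Let $x\in Z\cap I_j$ and $y\in Z\cap I_l$. The first term in \eqref{kern} contributes $q_j\omega/\pi$ if $x=y$ and $0$ otherwise. In the second term we integrate by parts twice. The boundary terms of the first integration have real part zero, because $S_{jl}(\omega)e^{i\omega(s(x)+s(y))}=\pm\tilde S_{jl}$ and $S_{jl}(0)$ are real. Thus
\[
k(x,y)=\frac{q_j\omega}{\pi}\delta_{xy}+O\big((|x|+|y|)^{-2}\big).
\]
The error is a Hilbert-Schmidt matrix. After the removal of finitely many points from $Z$ its norm is smaller than $\min_jq_j\omega/\pi$, so the remaining kernels form a Riesz sequence.

The kernels at all points of $Z$ are complete in $PW$. Indeed, if $f\in PW$ vanishes on $Z$, then $\fa(f)\ge\Omega\|f\|_2^2$ by \eqref{wirt}, and hence $Af=\Omega f$. No nontrivial solution is square integrable on $I_+$, so $f=0$. We now put back the removed kernels one at a time, skipping those that already lie in the closed span. The result is a Riesz basis of $PW$.
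\end{proof}

\subsection{Spaces without a Riesz basis}
We say that a complete interpolating sequence \emph{has bound $C_1$} if the lower estimate in \eqref{samp} holds with this constant. Since the restriction map is invertible, \eqref{riesz} then holds with the same $C_1$.

We first show that the bounds degenerate at the edge of a spectral gap. Let $p_0$ and the gap $(\alpha,\beta)$ be as in Section~\ref{sec:per}.

\begin{lem}\label{edge}
For every $C_1>0$ there is $\lambda_0>\beta$ such that, for $\beta<\lambda<\lambda_0$, the space $PW_{[0,\lambda]}(A_{p_0})$ has no complete interpolating sequence with bound $C_1$.
\end{lem}

\begin{proof}
Let $A=A_{p_0}$ and $\beta<\lambda<\beta+1$, and let $X$ be such a sequence. By Lemma~\ref{sep}, the separation of $X$ is bounded below independently of $\lambda$. All constants below are therefore independent of $\lambda$ and $X$.

Since a spectral band begins at $\beta$, the range of $P_\beta$ is a proper closed subspace of the range of $P_\lambda$. Its image under restriction is thus a proper closed subspace of $\ell^2(X)$. So there is $c\ne0$ with $P_\beta\nu_c=0$.

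Because of the gap, and since $\beta$ is not an eigenvalue, $P_\beta=\psi(A)$ for some $\psi\in C_c([0,\infty))$. Given $\ve>0$, take $r$ from Lemma~\ref{comm} and put $\theta_j(x)=\max(0,1-|x/(2r)-j|)$ for $j\in\bZ$. Every finite sum $\theta=\sum\pm\theta_j$ is admissible in that lemma. Therefore
\[
\|P_\beta(\theta\nu_c)\|_2=\|[\theta,P_\beta]\nu_c\|_2\le C\ve\|c\|_2 .
\]
Averaging the squares over the signs and using $\sum_j\theta_j^2\ge1/2$, we find
\[
\sum_j\|P_\beta\nu_{\theta_jc}\|_2^2\le C\ve^2\sum_j\|\theta_jc\|_2^2 .
\]
Fix $\ve$ with $C\ve^2\le C_1/2$. Then some $c'=\theta_jc\ne0$ satisfies $\|P_\beta\nu_{c'}\|_2^2\le\frac12C_1\|c'\|_2^2$. This sequence has at most $Cr$ nonzero entries. By \eqref{riesz} for $P_\lambda$,
\[
\tfrac12C_1\|c'\|_2^2\le\|(P_\lambda-P_\beta)\nu_{c'}\|_2^2\le Cr\,\|c'\|_2^2\,\sup_{x\in\bR}\|(P_\lambda-P_\beta)\delta_x\|_2^2 .
\]
The function $x\mapsto\|(P_\lambda-P_\beta)\delta_x\|_2^2$ is continuous and periodic, and it decreases to $0$ as $\lambda\downarrow\beta$. By Dini's theorem its supremum tends to $0$. So the last inequality fails for $\lambda$ near $\beta$.
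\end{proof}

\begin{lem}\label{closed}
Suppose that $p(\cdot+t_n)\to p_*$ almost everywhere and that $\Omega$ is not an eigenvalue of $A_{p_*}$. If $\pwo$ has a complete interpolating sequence with bound $C_1$, then so does $PW_{[0,\Omega]}(A_{p_*})$.
\end{lem}

\begin{proof}
Let $X$ be the given sequence, and pass to a subsequence with $X_n\to X_*$. Let $T_n,T_*$ be the resolvents at $-1$ for $p_n,p_*$, and let $\Pi_n,\Pi_*$ be the spectral projections for $[0,\Omega]$. From $T_n-T_*=T_n(A_{p_*}-A_{p_n})T_*$ we get
\[
\|(T_n-T_*)h\|_2\le C\|(p_*-p_n)(T_*h)'\|_2\to0\qquad(h\in L^2).
\]
Since $\Omega$ is not an eigenvalue of the limit, strong resolvent convergence implies that $\Pi_n\to\Pi_*$ strongly \cite[Sec.~VIII.7]{RS}.

Let $f=\Pi_*f$. The functions $\Pi_nf$ converge to $f$ in $L^2$ and are bounded in $H^1$. By \eqref{bessel}, $\sum_{X_n}|\Pi_nf-f|^2\to0$. Also $\sum_{X_n}|f|^2\to\sum_{X_*}|f|^2$, since $f\in H^1$. Hence $X_*$ satisfies \eqref{samp} with the constant $C_1$.

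Let $c$ be finitely supported on $X_*$. Transfer it to the corresponding points of $X_n$, and interpolate by $f_n=\Pi_nf_n$ with $\|f_n\|_2^2\le\|c\|_2^2/C_1$. A weak limit $f$ in $H^1$ satisfies $\Pi_*f=f$ and $f=c$ on $X_*$. So the restriction map for $X_*$ has dense and closed range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}(2)]
For each rational $a>0$ and each integer $n\ge1$ take a block of $n$ periods of $p_0(a\,\cdot)$. Place these countably many blocks side by side on $[0,\infty)$, and put $p=m$ on $(-\infty,0)$. The total length of the blocks is infinite, so $p$ is a step function with values $m,M$ and locally finitely many jumps. Every $p_0(a\,\cdot)$ with rational $a>0$ is a pointwise almost everywhere limit of translates of $p$.

Suppose that $\pwo$ has a complete interpolating sequence with bound $C_1$, for some $\Omega>0$. Periodic operators have no eigenvalues. So by Lemma~\ref{closed}, $PW_{[0,\Omega]}(A_{p_0(a\cdot)})$ has such a sequence for every rational $a>0$. This space consists of the functions $h(a\,\cdot)$ with $h\in PW_{[0,\Omega/a^2]}(A_{p_0})$. Hence the latter space has a complete interpolating sequence with bound $C_1/a$. Letting $a\uparrow(\Omega/\beta)^{1/2}$ through the rationals contradicts Lemma~\ref{edge}.
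\end{proof}

\begin{rem*}
We do not characterize the sets of sampling or interpolation of density exactly $1$, and we do not treat unbounded $p$. The necessary conditions of \cite{GK17,CGK} for spectral sets other than $[0,\Omega]$, and those of \cite{GK24} in higher dimensions, are also not covered here. For general spectral sets a converse in terms of density is false already for $p\equiv1$ \cite{Lan}.
\end{rem*}

\end{document}
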